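\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm,geometry,shuffle,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Ibb}{\mathbb I}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\Q}{\mathcal Q}
\newcommand{\W}{\mathcal W}
\newcommand{\ICF}{\mathcal I_{\mathrm{CF}}}
\newcommand{\sh}{\shuffle}
\newcommand{\kk}{\boldsymbol k}
\newcommand{\bb}{\boldsymbol b}
\newcommand{\word}{\mathsf w}
\newcommand{\zcf}{\zeta^{\mathrm{cf}}}
\newcommand{\br}[1]{\mathbf 1_{#1}}
\DeclareMathOperator{\Const}{Const}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Li}{Li}
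\DeclareMathOperator{\odd}{o}

\begin{document}
\title[Confluence relations over $\Z$ and at every prime]{Confluence relations and Hoffman-type reductions over $\Z$ and at every prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hirose proved that Hoffman words generate all admissible words modulo confluence relations, once all odd primes are inverted. We extend this reduction to the integers and to every prime. Over $\Z$, the indices with all entries at least $2$ generate the quotient, and the coefficients of the non-Hoffman indices can be made divisible by any power of $2$. Over $\Z_{(p)}$ with $p$ odd, the indices with entries at most $p$ and depth at most half the weight generate it. Hence, for each $K\ge3$, every multiple zeta value of weight $N$ is a combination of values with entries at most $K$ and depth at most $N/2$, with denominators prime to $K!$.
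\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\kk=(k_1,\ldots,k_d)$ be an admissible index, that is, a tuple of positive integers with $k_d\ge2$. It has weight $k_1+\cdots+k_d$ and depth $d$, and it defines the multiple zeta value (MZV)
\[
\zeta(\kk)\coloneqq\sum_{0<n_1<\cdots<n_d}n_1^{-k_1}\cdots n_d^{-k_d}.
\]
For $N\ge2$, let $\Ibb_N$ be the set of admissible indices of weight $N$. Let $\Ibb_N^{\ge2}$ be the subset with all entries at least $2$, and $\Ibb_N^{\mathrm H}$ the subset of Hoffman indices, whose entries lie in $\{2,3\}$. Then $\#\Ibb_N^{\ge2}$ is the Fibonacci number $F_{N-1}$, and we write $d_N\coloneqq\#\Ibb_N^{\mathrm H}$.

Brown \cite[Theorem 1.1]{BrownMT} showed that the Hoffman indices give a $\mathbb Q$-basis of the motivic MZVs. Two later theorems control denominators.

\begin{thm}[{Hirose--Maesaka--Seki--Watanabe \cite[Theorem 1.7]{HMSW}}]\label{thm:HMSW}
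Each MZV of weight $N$ lies in the $\Z$-span of the real numbers $\zeta(\bb)$ with $\bb\in\Ibb_N^{\ge2}$.
\end{thm}

\begin{thm}[{Hirose \cite[Theorem 4]{Hirose}}]\label{thm:Hirose}
Over $\Z_{(2)}$, the Hoffman words generate the module of admissible words modulo confluence relations.
\end{thm}

Theorem \ref{thm:Hirose} settled a conjecture of Hirose and Sato \cite[Remark 15]{HSblock}. It gives no generators at odd primes. Neither does Theorem \ref{thm:HMSW} give generators of the confluence quotient, because evaluation in $\mathbb R$ kills all torsion. Here we give explicit generators of that quotient at every prime.

\subsection{Main results}

Put $\A\coloneqq\Z\langle e_0,e_1\rangle$, $\A^0\coloneqq\Z\oplus e_1\A e_0$ and $\word(\kk)\coloneqq e_1e_0^{k_1-1}\cdots e_1e_0^{k_d-1}$. Let $\ICF\subset\A^0$ be the module of confluence relations of \cite{HSconfluence}; see Section \ref{sec:confluence}. Without inverting any prime, set
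\[
\Q\coloneqq\A^0/\ICF=\bigoplus_N\Q_N,\qquad \zcf(\kk)\coloneqq(-1)^{\depth(\kk)}[\word(\kk)].
\]
By \cite[Theorem 21]{HSconfluence}, the rule $\zcf(\kk)\mapsto\zeta(\kk)$ defines an additive map $\Q\to\mathbb R$. Put $\Ibb_N^{(2)}\coloneqq\Ibb_N^{\mathrm H}$ and, for an odd prime $p$,
\[
\Ibb_N^{(p)}\coloneqq\{\bb\in\Ibb_N:\ \depth(\bb)\le N/2,\ \text{all entries of $\bb$ are at most $p$}\}.
\]

\begin{thm}\label{thm:main}
Let $N\ge2$.
\begin{enumerate}
\item[(i)] Every element of $\Q_N$ can be written as $\sum_{\bb\in\Ibb_N^{\ge2}}a_{\bb}\,\zcf(\bb)$ with $a_{\bb}\in\Z$. For any given $m\ge1$, one can arrange that $2^m$ divides $a_{\bb}$ whenever $\bb$ is not a Hoffman index.
\item[(ii)] For every prime $p$, the elements $\zcf(\bb)$ with $\bb\in\Ibb_N^{(p)}$ generate $\Q_N\otimes\Z_{(p)}$ over $\Z_{(p)}$.
\end{enumerate}
\end{thm}

Part (i) contains both Theorem \ref{thm:HMSW} and Theorem \ref{thm:Hirose}. Part (ii) is Theorem \ref{thm:Hirose} when $p=2$. At odd primes it retains two features of Hoffman indices: the entries are bounded independently of the weight, and the depth is at most half the weight. Theorem \ref{thm:HMSW} provides the second feature and its dual provides the first, but neither provides both.

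\begin{cor}\label{cor:real}
Let $K\ge3$. Every MZV of weight $N$ is a linear combination of MZVs of weight $N$, depth at most $N/2$ and entries at most $K$, with rational coefficients whose denominators have no prime factor $\le K$.
\end{cor}

\begin{proof}
These indices include $\Ibb_N^{(p)}$ for all $p\le K$. So the quotient of $\Q_N$ by their span is a finite group of order prime to $K!$. Now evaluate in $\mathbb R$.
\end{proof}

\subsection{Motivic consequences and remaining questions}

The confluence relations hold for motivic MZVs (see \cite[Section 1.2]{Hirose}). By Brown's theorem and Theorem \ref{thm:Hirose}, the module $\Q_N\otimes\Z_{(2)}$ is therefore free of rank $d_N$. Theorem \ref{thm:main} (i) gives $\dim_{\F_p}\Q_N/p\Q_N\le F_{N-1}$ for all $p$, and we obtain the following bound.

\begin{cor}
We have $\Q_N\cong\Z^{d_N}\oplus T_N$, where $T_N$ is a finite group of odd order generated by at most $F_{N-1}-d_N$ elements.
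\end{cor}

Non-Hoffman indices are needed at every odd prime $p=2n+1$. Indeed, the identity $p\,\zeta(\{1,3\}^n)=\zeta(\{2\}^{2n})$ of \cite{BBBL} is motivic by \cite{Charlton}, and motivic Hoffman values are linearly independent.

The ideal result would be that $T_N=0$. We do not prove this. We also do not prove that at an odd prime the entries can be kept at least $2$ and bounded at the same time. For odd $p$, our generating sets are in general not bases.

\subsection{Outline of the proof of the main theorem}

We use the finite sums behind Theorem \ref{thm:HMSW}. For $\kk\in\Ibb_N$ of depth $d$, a set $A\subset\{i:k_i=1\}$ and $M\ge1$, put
\[
\zeta_M^A(\kk)\coloneqq\sum_{n_1,\ldots,n_d}\ \prod_{i\in A}\frac1{M-n_i}\prod_{i\notin A}\frac1{n_i^{k_i}}.
\]
Here $0<n_i<M$, and for $i<d$ we require $n_i\le n_{i+1}$ if $i\in A$ and $n_i<n_{i+1}$ otherwise. By \cite[Definition 2.3 and Theorem 2.5]{HMSW}, there are explicit integers $c_{\kk;\bb}$ such that
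\begin{equation}\label{eq:diamond}
\sum_A\zeta_M^A(\kk)=\sum_{\bb\in\Ibb_N^{\ge2}}c_{\kk;\bb}\,\zeta_M^\varnothing(\bb)\qquad\text{for all }M\ge1.
\end{equation}
For a prime $p$, put $\omega_p(\kk)\coloneqq\sum_i\lceil k_i/p\rceil$. The two parts of the next proposition are proved in Sections \ref{sec:first} and \ref{sec:second}.

\begin{prop}\label{prop:key}
Let $\kk\in\Ibb_N$.
\begin{enumerate}
\item[(i)] The equality $\zcf(\kk)=\sum_{\bb\in\Ibb_N^{\ge2}}c_{\kk;\bb}\,\zcf(\bb)$ holds in $\Q_N$.
\item[(ii)] For every prime $p$, the class of $\zcf(\kk)$ in $\Q_N/p\Q_N$ is a combination of the $\zcf(\bb)$ with all entries at most $p$ and $\depth(\bb)\le\omega_p(\kk)$.
\end{enumerate}
\end{prop}

Let us deduce Theorem \ref{thm:main}. By Nakayama's lemma, its part (ii) may be checked modulo $p$. Suppose that $p$ is odd. By Proposition \ref{prop:key} (i), we need only treat $\kk\in\Ibb_N^{\ge2}$. Since $\lceil k/p\rceil\le\lceil k/3\rceil\le k/2$ for $k\ge2$, we have $\omega_p(\kk)\le N/2$. Proposition \ref{prop:key} (ii) then gives the claim.

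For $p=2$ we follow the last step of Hirose's argument. We use induction on the number of odd entries, $\odd(\kk)=2\omega_2(\kk)-N$. Proposition \ref{prop:key} (ii) reduces $\kk$ modulo $2$ to indices with entries in $\{1,2\}$ and depth $n\le\omega_2(\kk)$. Duality holds in $\Q$ by \cite[Theorem 30]{HSconfluence}. The dual $\bb$ of such an index lies in $\Ibb_N^{\ge2}$ and satisfies
\[
\sum_i(b_i-2)=2n-N\le\odd(\kk).
\]
Thus $\bb$ is a Hoffman index or $\odd(\bb)<\odd(\kk)$, which completes the induction.

Finally, let $\mathcal H_N\subset\Q_N$ be the $\Z$-span of the Hoffman elements. We have shown that $\Q_N=\mathcal H_N+2\Q_N$, and hence $\Q_N=\mathcal H_N+2^m\Q_N$. Applying Proposition \ref{prop:key} (i) to the second summand proves Theorem \ref{thm:main} (i).

To prove Proposition \ref{prop:key} (i), we attach a function of two variables to each sum $\zeta_M^A(\kk)$ and convert it into an integral confluence relation. These functions are hyperlogarithms on $\mathfrak M_{0,5}$, as studied in \cite{BrownModuli}.

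Proposition \ref{prop:key} (ii) extends to all primes the congruence modulo $2$ in \cite[Proposition 6]{Hirose}. The idea of trading a block of letters $e_0$ for a letter $e_1$ comes from there. We replace Hirose's auxiliary labels by a $p$-th power computation and Lazard elimination. For $p=2$, the resulting coordinates are those of the OpenAI proof of the Deligne--Drinfeld conjecture \cite{OpenAI,Willwacher}; see also \cite{Markarian}.

\section{Confluence relations}\label{sec:confluence}

\subsection{Definitions}

We follow \cite[Section 2]{Hirose}. In $\A_z\coloneqq\Z\langle e_0,e_1,e_z\rangle$, let $\A_z^1$ be the span of the words that do not begin with $e_0$. Let $\A_z^0$ be the span of those among them that do not end with $e_1$, and $\W$ the span of those among them that do not contain $e_1$. All three contain the empty word $1$ and are closed under the shuffle product $\sh$. Write $\word_z(\kk)\in\W$ for $\word(\kk)$ with $e_1$ replaced by $e_z$.

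For distinct $\alpha,\beta\in\{0,1,z\}$, put
\[
\partial_{\alpha,\beta}(e_{a_1}\cdots e_{a_n})\coloneqq\sum_{i=1}^n\bigl(\br{\{a_i,a_{i+1}\}=\{\alpha,\beta\}}-\br{\{a_{i-1},a_i\}=\{\alpha,\beta\}}\bigr)e_{a_1}\cdots\widehat{e_{a_i}}\cdots e_{a_n},
\]
where $a_0=0$ and $a_{n+1}=1$. These operators preserve $\A_z^1$, $\A_z^0$ and $\W$. In their sum, the deletions at the two ends of each run of equal letters cancel, so
\begin{equation}\label{eq:sum}
\partial_{1,0}+\partial_{z,0}+\partial_{z,1}=0\qquad\text{on }\A_z^0.
\end{equation}

Let $\Const$ be the substitution $e_z\mapsto0$, and $\sigma$ the substitution $e_z\mapsto e_1$. Define $\varphi_\otimes:\A_z^0\to\A^0\otimes\W$ by
\begin{equation}\label{eq:phi}
\varphi_\otimes(w)\coloneqq\sum_{m\ge0}\ \sum_{b_1,\ldots,b_m\in\{0,z\}}\Const(\partial_{1,b_1}\cdots\partial_{1,b_m}w)\otimes e_{b_1}\cdots e_{b_m}.
\end{equation}
Let $\mu(w\otimes v)\coloneqq w\sh v$. The map $\lambda:\A_z^0\to\A^0$ of \cite[Definition 19]{HSconfluence} preserves length and shuffle products, and
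\begin{equation}\label{eq:lambda}
\lambda(w)=\sigma(w)\quad\text{if $w$ is empty or ends with $e_0$},\qquad\lambda(e_z)=0.
\end{equation}
The module $\ICF$ consists of the elements
\[
\cf(w)\coloneqq\lambda(w)-\lambda\mu\varphi_\otimes(w)\qquad(w\in\A_z^0).
\]

\subsection{Iterated integrals}

For $0<r<1<z$ and a word $w=e_{a_1}\cdots e_{a_n}\in\A_z^1$, put
\[
I(w;r)\coloneqq\int_{0<r_1<\cdots<r_n<r}\ \prod_{i=1}^n\frac{dr_i}{r_i-a_i}.
\]
For $w\in\W$ we also allow $r=1$. Then
\begin{equation}\label{eq:Li}
I(\word_z(\kk);1)=(-1)^d\Li_{\kk}(1/z),\qquad \Li_{\kk}(t)\coloneqq\sum_{0<n_1<\cdots<n_d}\frac{t^{n_d}}{n_1^{k_1}\cdots n_d^{k_d}}.
\end{equation}

We need two standard facts. First, let $\epsilon$ remove a final $e_z$ and kill all other words. The differential formula \cite[Theorem 2.1]{Goncharov} reads
\begin{equation}\label{eq:diff}
\frac{\partial}{\partial z}I(w;r)=\frac{I(\partial_{z,0}w;r)}{z}+\frac{I((\partial_{z,1}-\epsilon)w;r)}{z-1}+\frac{I(\epsilon w;r)}{z-r}.
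\end{equation}
Second, for a fixed set of singular points, the hyperlogarithms of distinct words are linearly independent over the rational functions of the endpoint \cite[Corollary 5.6]{BrownModuli}. We apply this first in $r$ with $z$ fixed, and then in $1/z$. It follows that the functions
\begin{equation}\label{eq:E}
E(w\otimes v)\coloneqq I(w;r)\,I(v;1)\qquad(w\in\A_z^1,\ v\in\W\text{ words})
\end{equation}
are linearly independent over $\mathbb C(r,z)$.

In particular, we may differentiate $I(w\sh w';r)=I(w;r)I(w';r)$ and compare the coefficients of $1/z$, $1/(z-1)$ and $1/(z-r)$. This recovers the known fact that $\partial_{z,0}$, $\partial_{z,1}$ and $\epsilon$ are derivations of $(\A_z^1,\sh)$.

\section{Functions of two variables}

Put $\B_0\coloneqq\Z$. For $n\ge1$, let $\B_n$ be the group of holomorphic functions $f(s,t)$ on $\{|s|<1,\ |t|<1\}$ such that $f(0,0)=0$ and
\begin{equation}\label{eq:B}
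\frac{\partial f}{\partial s}=\frac{f_0}{s}+\frac{f_1}{s-1}+\frac{h}{s-t},\qquad
\frac{\partial f}{\partial t}=\frac{g_0}{t}+\frac{g_1}{t-1}+\frac{h}{t-s}
\end{equation}
for some $f_0,f_1,g_0,g_1,h\in\B_{n-1}$. For $n=0$ we take all five coefficients to be zero. Holomorphy forces
\begin{equation}\label{eq:vanish}
f_0(0,t)=g_0(s,0)=h(t,t)=0.
\end{equation}
In particular, $f_0=g_0=h=0$ when $n=1$.

The group $\B_n$ is stable under exchanging $s$ and $t$. Moreover,
\begin{align}
\frac d{dt}f(0,t)&=\frac{(g_0+h)(0,t)}t+\frac{g_1(0,t)}{t-1},\notag\\
\frac d{dt}f(t,t)&=\frac{(f_0+g_0+h)(t,t)}t+\frac{(f_1+g_1)(t,t)}{t-1}.\label{eq:diag}
\end{align}
By induction, $f(0,t)$, $f(t,t)$ and $f(s,s)$ therefore belong to $\B_n$ whenever $f$ does.

Define
\[
K_1f\coloneqq\int_0^s\frac{f(\tau,t)}{\tau-1}\,d\tau,\qquad
K_af\coloneqq\int_0^s\frac{f(\tau,t)-f(a,t)}{\tau-a}\,d\tau\quad(a\in\{0,t\}).
\]

\begin{lem}\label{lem:K}
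Each of $K_0,K_1,K_t$ maps $\B_n$ into $\B_{n+1}$.
\end{lem}

\begin{proof}
We use induction on $n$. For $f\in\B_n$, the function $K_af$ is holomorphic and vanishes at the origin, and its $s$-derivative has the required form. For $a\in\{0,1\}$, we differentiate under the integral sign. Partial fractions and \eqref{eq:vanish} give
\[
\frac{\partial}{\partial t}K_af=\frac{K_ag_0}t+\frac{K_ag_1}{t-1}+\frac{K_ah-K_th}{t-a}.
\]

For $a=t$, subtract $f(t,t)$ from $f$, so that $\tilde f\coloneqq f/(s-t)$ is holomorphic. Put $D\coloneqq\partial/\partial s+\partial/\partial t$. Then
\[
\frac{\partial\tilde f}{\partial t}=\frac{Df}{s-t}-\frac{\partial\tilde f}{\partial s},\qquad
Df=\sum_{b\in\{0,1\}}\Bigl(\frac{f_b}{s-b}+\frac{g_b}{t-b}\Bigr),
\]
and $Df$ vanishes on the diagonal. Integrating in $s$ and using partial fractions again, we find
\[
\frac{\partial}{\partial t}K_tf=\frac f{t-s}-\frac{f(0,t)}t+\sum_{b\in\{0,1\}}\frac{K_t(f_b+g_b)-K_bf_b}{t-b}.
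\]
In each case the numerators lie in $\B_n$ by induction. The coefficient of $1/(t-s)$ agrees with that of $1/(s-t)$ in the $s$-derivative, as \eqref{eq:B} requires.
\end{proof}

\section{Construction of \texorpdfstring{$S(f)$}{S(f)}}

From now on we substitute $s=r/z$ and $t=1/z$. For fixed $z$, the forms $ds/s$, $ds/(s-t)$ and $ds/(s-1)$ become $dr/r$, $dr/(r-1)$ and $dr/(r-z)$.

For $f\in\B_n$ there are elements $\gamma(f)\in\W$ and $\xi(f)\in\A_z^1\otimes\W$ of total length $n$ such that
\[
I(\gamma(f);1)=f(t,t),\qquad E(\xi(f))=f(s,t).
\]
For $n=0$, take $\gamma(1)=1$ and $\xi(1)=1\otimes1$. For $n\ge1$, integrate \eqref{eq:diag} and the first equation of \eqref{eq:B} to get
\begin{align}
\gamma(f)&=\gamma(f_0+g_0+h)\,e_0+\gamma(f_1+g_1)\,e_z,\label{eq:gamma}\\
\xi(f)&=1\otimes\gamma\bigl(f(0,t)\bigr)+\xi(f_0)\,e_0+\xi(h)\,e_1+\xi(f_1)\,e_z.\label{eq:xi}
\end{align}
Here and below, a letter appended to a tensor is appended to its \emph{first} factor. By \eqref{eq:vanish}, no word beginning with $e_0$ arises. The independence of the functions \eqref{eq:E} shows that $\gamma(f)$ and $\xi(f)$ are unique, and hence additive in $f$. Put
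\[
S(f)\coloneqq\mu(\xi(f))\in\A_z^1.
\]

\begin{lem}\label{lem:S}
If $f\in\B_n$ and $S(f)\in\A_z^0$, then $\varphi_\otimes(S(f))=1\otimes\gamma(f)$.
\end{lem}

\begin{proof}
We use induction on $n$; the case $n=0$ is clear. For $n\ge1$, every term of $\xi(f)$ contains $e_z$ in one of its factors. This follows from \eqref{eq:xi}, since $f_0=h=0$ when $n=1$. Thus $\Const S(f)=0$.

By \eqref{eq:B},
\[
\frac{\partial}{\partial z}f(r/z,1/z)=-\frac{f_0+f_1+g_0+g_1+h}z+\frac{g_1}{z-1}+\frac{f_1}{z-r}.
\]
We can also differentiate $E(\xi(f))$ using \eqref{eq:diff}. Comparing coefficients by the independence of \eqref{eq:E} yields
\begin{align*}
(\partial_{z,0}\otimes1+1\otimes\partial_{z,0})\,\xi(f)&=-\xi(f_0+f_1+g_0+g_1+h),\\
(\partial_{z,1}\otimes1+1\otimes\partial_{z,1})\,\xi(f)&=\xi(f_1+g_1).
\end{align*}
Apply $\mu$, and use the derivation property and \eqref{eq:sum}. We obtain
\[
\partial_{1,0}S(f)=S(f_0+g_0+h),\qquad\partial_{1,z}S(f)=S(f_1+g_1).
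\]
Both elements lie in $\A_z^0$, so the induction hypothesis applies to them. The claim now follows from \eqref{eq:phi} and \eqref{eq:gamma}.
\end{proof}

\section{Proof of Proposition \ref{prop:key} (i)}\label{sec:first}

Fix $\kk=(k_1,\ldots,k_d)\in\Ibb_N$ and $A\subset\{i:k_i=1\}$. Note that $0\notin A$ and $d\notin A$.

For $1\le j\le d$, consider the sum defining $\zeta_M^A(\kk)$, truncated to the variables $n_1,\ldots,n_j$. Insert the factor $s^{n_j}t^{M-n_j}$ in its summand and sum over $M$. Call the result $G_j(s,t)$. Define $U_j$ in the same way, but omit the $j$-th factor, which is $1/(M-n_j)$ or $n_j^{-k_j}$. Then
\begin{equation}\label{eq:GU}
G_j=K_0^{k_j}U_j\quad(j\notin A),\qquad G_j=\int_0^tU_j(s,\tau)\frac{d\tau}\tau\quad(j\in A).
\end{equation}
We have $U_1=st/((1-s)(1-t))$. Summing a geometric progression in $n_{j+1}$ gives
\begin{equation}\label{eq:UG}
U_{j+1}=\frac{s\,G_j(s,t)-t\,G_j(s,s)}{t-s}\quad(j\notin A),\qquad
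U_{j+1}=\frac{t\,G_j(s,t)-t\,G_j(s,s)}{t-s}\quad(j\in A).
\end{equation}

Let $K_a^*$ be the conjugate of $K_a$ by the exchange of $s$ and $t$. Starting from $P_0\coloneqq1$, put $\bar P_j\coloneqq P_j(s,s)$, $H_j\coloneqq P_j-\bar P_j$ and
\begin{equation}\label{eq:P}
P_{j+1}\coloneqq\begin{cases}
-K_0^{k_{j+1}-1}(K_tH_j+K_1\bar P_j)&j\notin A,\ j+1\notin A,\\
-K_0^{k_{j+1}-1}(K_tH_j-K_1H_j)&j\in A,\ j+1\notin A,\\
K_t^*H_j-K_1^*P_j&j\notin A,\ j+1\in A,\\
K_t^*H_j&j\in A,\ j+1\in A.
\end{cases}
\end{equation}
Lemma \ref{lem:K} shows that $P_j\in\B_{k_1+\cdots+k_j}$.

\begin{lem}\label{lem:G}
For $1\le j\le d$, we have $G_j=\frac t{1-t}P_j$ if $j\notin A$, and $G_j=\frac s{1-s}P_j$ if $j\in A$.
\end{lem}

\begin{proof}
If the claim holds for $j$, then \eqref{eq:UG} gives
\[
\frac{U_{j+1}}{st}=\begin{cases}
\dfrac{H_j}{(t-s)(1-t)}+\dfrac{\bar P_j}{(1-s)(1-t)}&j\notin A,\\[2ex]
\dfrac{H_j}{(t-s)(1-s)}&j\in A.
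\end{cases}
\]
The first line is also valid for $j=0$, which starts the induction. Substitute this into \eqref{eq:GU}, and use $H_j(t,t)=0$ together with
\[
\frac{1-t}{(t-s)(1-s)}=\frac1{t-s}-\frac1{1-s},\qquad
\frac{1-s}{(t-s)(1-t)}=\frac1{t-s}+\frac1{1-t}.
\]
The four cases of \eqref{eq:P} result.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key} (i)]
Suppose that $j+1\notin A$. By \eqref{eq:xi} and \eqref{eq:P},
\[
\xi(P_{j+1})=\begin{cases}
-\bigl(\xi(H_j)\,e_1+\xi(\bar P_j)\,e_z\bigr)e_0^{k_{j+1}-1}&j\notin A,\\
-\xi(H_j)\,(e_1-e_z)\,e_0^{k_{j+1}-1}&j\in A.
\end{cases}
\]
The map $\sigma\otimes1$ sends the first line to $-\bigl((\sigma\otimes1)\xi(P_j)\bigr)e_1e_0^{k_{j+1}-1}$, and the second line to $0$. If $A\ne\varnothing$, we apply this from $j=\max A$ onwards and get $(\sigma\otimes1)\xi(P_d)=0$. If $A=\varnothing$, we get $(-1)^d\word(\kk)\otimes1$.

Let $f\in\B_N$ be the sum of the functions $P_d$ over all $A$. Since $k_d\ge2$, every first factor in $\xi(f)$ ends with $e_0$. Therefore $S(f)\in\A_z^0$, and \eqref{eq:lambda} gives
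\[
\lambda(S(f))=\mu(\sigma\otimes\lambda)\xi(f)=(-1)^d\word(\kk).
\]
On the other hand, Lemma \ref{lem:G} and \eqref{eq:diamond} give
\[
\frac t{1-t}f(t,t)=\sum_{M\ge1}\sum_A\zeta_M^A(\kk)\,t^M=\frac t{1-t}\sum_{\bb\in\Ibb_N^{\ge2}}c_{\kk;\bb}\Li_{\bb}(t).
\]
Hence $\gamma(f)=\sum_{\bb}c_{\kk;\bb}(-1)^{\depth(\bb)}\word_z(\bb)$ by \eqref{eq:Li}. By Lemma \ref{lem:S},
\[
(-1)^d\word(\kk)-\sum_{\bb\in\Ibb_N^{\ge2}}c_{\kk;\bb}(-1)^{\depth(\bb)}\word(\bb)=\cf(S(f))\in\ICF.\qedhere
\]
\end{proof}

For example, take $\kk=(1,2)$ and $A=\{1\}$. Then $S(P_2)=(e_1-e_z)(e_0e_z+e_ze_0)$. It is killed by $\lambda$, and its image under $\varphi_\otimes$ is $-1\otimes(e_ze_0e_0+e_ze_ze_0)$. This gives $\zcf(1,2)=\zcf(3)$.

\section{The transposed operators in characteristic \texorpdfstring{$p$}{p}}

Fix a prime $p$. We identify $\F_p\langle x,u,y\rangle$ with the graded dual of $\A_z\otimes\F_p$, so that words in $x,u,y$ are dual to the corresponding words in $e_0,e_1,e_z$. Write $L_h$ and $R_h$ for left and right multiplication by $h$. Write $\delta(\cdots)$ for the derivation of the concatenation product that takes the listed values and kills the remaining letters.

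Reading off the definition, the transposes of $\partial_{1,0}$ and $\partial_{1,z}$ are
\[
X=R_x-L_u+\delta(x\mapsto[u,x],\ u\mapsto[x,u]),\qquad
Y=R_y+\delta(u\mapsto[y,u],\ y\mapsto[u,y]).
\]
Separating off the inner derivation $L_{x+u}-R_{x+u}$ gives
\[
X=L_x-R_u+\delta(y\mapsto[y,x+u]).
\]
Thus $X$ and $Y$ act on $\N\coloneqq\F_p\langle x,u,y\rangle/(x^p)$. The three summands in the last formula commute, and the $p$-th power of a derivation is a derivation. So on $\N$ we have
\begin{equation}\label{eq:Xp}
X^p=-R_{u^p}+\delta\bigl(y\mapsto[y,(x+u)^p]\bigr).
\end{equation}

Grade $\N$ by the degree in $u$. The operators $X$ and $Y$ do not lower this degree, and $X^p$ raises it by at least one. The degree $0$ parts of $X$ and $Y$ and the degree $1$ part of $X^p$ are
\[
X_0=R_x+\delta(u\mapsto[x,u]),\qquad Y_0=R_y+\delta(u\mapsto[y,u]),\qquad Z=\delta(y\mapsto[y,c]),
\]
where $c\coloneqq\sum_{i=0}^{p-1}x^iux^{p-1-i}$. Taking lowest degree parts in \eqref{eq:Xp} and in $[X,X^p]=0$, we find $X_0^p=0$ and $[X_0,Z]=0$. Hence
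\[
\G\coloneqq\F_p\langle x,a,y\rangle/(x^p,\ ax-xa)
\]
acts on $\N$ from the right, with $x,a,y$ acting as $X_0,Z,Y_0$. We denote this action by a dot.

\begin{lem}\label{lem:injective}
Let $\Psi\in\G$ with $\Psi\notin x\G+a\G$. Then $1\cdot\Psi\in\N$ has a nonzero coefficient on some word that neither begins with $x$ nor ends with $uy^m$ for any $m\ge0$.
\end{lem}

\begin{proof}
Put $y_0\coloneqq y$, $u_0\coloneqq u$, $y_{i+1}\coloneqq[y_i,x]$ and $u_{i+1}\coloneqq[u_i,x]$. Then $y_p=u_p=0$ and $u_{p-1}=c$. Let $\mathcal E\subset\N$ be the subalgebra generated by the $y_i$ and $u_i$ with $0\le i<p$. Moving $x$ to the left shows that $\N=\mathcal E+x\N$. In each length, the words in these generators are as numerous as the words of $\N$ that do not begin with $x$. So $\mathcal E$ is free on these generators, and $\N=\mathcal E\oplus x\N$.

Define $y_i\in\G$ by the same recursion. By induction on $i$, it acts as $R_{y_i}+\delta(u\mapsto[y_i,u])$. This derivation kills each $y_m$ and sends
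\[
u_m\longmapsto\sum_{l=0}^m\binom ml[y_{i+l},u_{m-l}].
\]
Since $[c,x]=0$, we also have $Z(y_m)=[y_m,c]$ and $Z(u_m)=0$. Consequently $a$ and the $y_i$ act on
\[
\mathcal C\coloneqq\mathcal E/(u_0,\ldots,u_{p-2})=\F_p\langle c,y_0,\ldots,y_{p-1}\rangle.
\]
There $w\cdot a=wc-cw$. For words $h_0,\ldots,h_m$ in the letters $y_i$, we have
\begin{equation}\label{eq:blocks}
(h_mc\cdots ch_1ch_0)\cdot y_i=(h_my_i)c\cdots ch_1ch_0+\sum_{l<m}h_mc\cdots c[h_l,y_i]c\cdots ch_0.
\end{equation}
These operators preserve $\mathcal Cc$, and $a$ acts on $\mathcal C/\mathcal Cc$ as $-L_c$.

Let $\Pi:\N\to\mathcal E\to\mathcal C/\mathcal Cc$ be the projection. It kills every word that begins with $x$. It also kills every word that ends with $uy^m=u_0y_0^m$. It therefore suffices to prove that $\Pi(1\cdot\Psi)\ne0$.

The map $\Psi\mapsto\Pi(1\cdot\Psi)$ kills $x\G+a\G$, because $1\cdot a=0$, $1\cdot x=x$, and $x\N$ is stable under $\G$. Moving $x$ to the left again, we see that $\G/(x\G+a\G)$ is spanned by the monomials
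\[
g_0\,a\,g_1\,a\cdots a\,g_j,
\]
where the $g_l$ are words in the $y_i$, and $g_0\ne1$ if $j\ge1$. By \eqref{eq:blocks}, the image of such a monomial is
\[
(-1)^jg_jc\cdots cg_1cg_0
\]
plus terms $h_jc\cdots ch_0$ in which some letters have entered blocks of smaller index. Consider the smallest $l$ for which $h_l$ receives such a letter. Then $h_i=g_i$ for $i<l$, and $h_l$ is longer than $g_l$. So the length sequence $(|h_0|,\ldots,|h_j|)$ is lexicographically larger than $(|g_0|,\ldots,|g_j|)$.

The displayed leading words are distinct and do not end with $c$. Hence the images of the spanning monomials are linearly independent, and the lemma follows.
\end{proof}

\section{Proof of Proposition \ref{prop:key} (ii)}\label{sec:second}

For a word $w\in\A_z$, let $n(w)$ be the number of letters other than $e_0$. Put $\rho(w)\coloneqq\sum\lfloor\ell/p\rfloor$, summed over the maximal runs $e_0^\ell$ in $w$. Then
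\[
\omega_p(\kk)=(n+\rho)(\word(\kk)),
\]
and $\rho(\word(\kk))=0$ exactly when all entries of $\kk$ are at most $p$.

\begin{lem}\label{lem:filtration}
\leavevmode
\begin{enumerate}
\item[(a)] Modulo $p$, every word in $w\sh w'$ has $n=n(w)+n(w')$ and $\rho\le\rho(w)+\rho(w')$.
\item[(b)] Let $w\in\A_z^0$ be a word that does not end with $e_1e_z^m$ for any $m\ge0$. Then every word in $\lambda(w)$ has $n=n(w)$ and $\rho\le\rho(w)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The assertion about $n$ is clear. The duals of the words with $\rho\ge m$ span the $m$-th power of the ideal $J=(x^p)$. The element $x^p$ is primitive for the coproduct dual to $\sh$. So this coproduct maps $J^m$ into $\sum_iJ^i\otimes J^{m-i}$, which is the assertion about $\rho$.

(b) For $i\ge1$ we have $\lambda(e_z^i)=0$, because $i!\,e_z^i$ is a shuffle power of $e_z$. We may thus assume that $w=w'e_z^m$, where $w'$ ends with $e_0$. The element
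\[
\tilde w\coloneqq\sum_{i=0}^m(-1)^i\,(w'e_z^{m-i})\sh e_z^i
\]
is killed by $\epsilon$, so all its words end with $e_0$. Hence $\lambda(w)=\lambda(\tilde w)=\sigma(\tilde w)$. Inserting letters $e_z$ can only split runs of $e_0$, so it does not increase $\rho$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key} (ii)]
Put $d\coloneqq\depth(\kk)$ and $j\coloneqq\rho(\word(\kk))$. We use induction on $j$. There is nothing to prove for $j=0$, so let $j\ge1$. Let $\mathcal L\subset\A^0$ be the span of the admissible words of length $N$ with $\rho<j$ and $n+\rho\le d+j$. It suffices to show that
\begin{equation}\label{eq:goal}
\word(\kk)\in\ICF+p\A^0+\mathcal L.
\end{equation}

For a word $v\in\W$, define $[v]\in\G$ by replacing $e_z$ with $y$, and each maximal run $e_0^{pl+i}$, $0\le i<p$, with $a^lx^i$. These monomials form a basis of $\G/(x\G+a\G)$.

Let $\mathcal V$ be the set of words $v\in\W$ of length $N$ with $n(v)=d$ and $\rho(v)=j$. Let $\mathcal T$ be the set of words in $\A_z^0$ of length $N$ that have $j$ letters $e_1$, have $d$ letters $e_z$, satisfy $\rho=0$, and contain an $e_0$ somewhere after the last $e_1$. For $v\in\mathcal V$, the element $1\cdot[v]$ has length $N$, degree $j$ in $u$ and degree $d$ in $y$. By Lemma \ref{lem:injective}, the matrix
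\[
\bigl(\langle1\cdot[v],w\rangle\bigr)_{v\in\mathcal V,\ w\in\mathcal T}
\]
has linearly independent rows over $\F_p$. So there is an integer combination $S$ of words in $\mathcal T$ such that
\begin{equation}\label{eq:choice}
\langle1\cdot[v],S\rangle=\br{v=\word_z(\kk)}\quad\text{in }\F_p\qquad(v\in\mathcal V).
\end{equation}
Lemma \ref{lem:filtration} (b) gives $\lambda(S)\in\mathcal L$.

Now consider words $w\in\A^0$ and $v\in\W$. By \eqref{eq:phi}, the coefficient of $w\otimes v$ in $\varphi_\otimes(S)$ is computed modulo $p$ as follows. Start from the dual of $w$, apply $X$ or $Y$ for each successive letter $e_0$ or $e_z$ of $v$, and pair the result with $S$. Since no word of $S$ contains $e_0^p$, this can be done in $\N$.

Each $X^p$ raises the degree in $u$ by at least one, and each $Y$ raises the total degree in $u,y$ by one. Neither $X$ nor $Y$ lowers the degree in $u$ or in $y$. A nonzero coefficient therefore requires
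\begin{equation}\label{eq:bounds}
\rho(w)=0,\qquad n(w)+\rho(v)\le j,\qquad n(w)+n(v)+\rho(v)\le d+j.
\end{equation}

If $\rho(v)<j$, then \eqref{eq:bounds} and Lemma \ref{lem:filtration} give
\[
\lambda(w\sh v)=w\sh\lambda(v)\in\mathcal L+p\A^0.
\]
If $\rho(v)=j$, then $w$ is empty by \eqref{eq:bounds}, and only the lowest degree parts $X_0,Y_0,Z$ contribute. The coefficient is then $\langle1\cdot[v],S\rangle$. It vanishes unless $n(v)=d$, and in that case it is given by \eqref{eq:choice}.

Summing over all $w$ and $v$, we conclude that
\[
\cf(S)\equiv-\lambda(\word_z(\kk))=-\word(\kk)\pmod{p\A^0+\mathcal L}.
\]
This proves \eqref{eq:goal}.
\end{proof}

\end{document}
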